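# Distal towers for arbitrary acting groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Weiss constructed distal towers of any countable height, with prescribed infinite fibres, over any infinite ergodic $\mathbb Z$-system. We determine all towers over any ergodic, not strongly ergodic action of any locally compact second countable group. We deduce a dichotomy: either every ergodic distal action of a group is compact, or every countable distal rank occurs. This answers a question of Ibarlucía and Tsankov. We also characterize property (T) by compact extensions, and determine all towers of countable amenable groups and free groups. For amenable groups and connected fibre groups, we realize the towers by strictly ergodic continuous skew products.

## 1. Introduction

Throughout, $\Gamma$ is a locally compact second countable group, a *system* is a probability-preserving $\Gamma$-action, and compact groups are metrizable.

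For an ergodic system $X$ with a factor $Z$, let $C(X/Z)$ be the largest compact extension of $Z$ inside $X$. The *canonical tower* of $X$ over $Z$ is given by $X_0=Z$ and $X_{\alpha+1}=C(X/X_\alpha)$, with inverse limits at limit ordinals. The extension is *distal of rank $\eta$* if $\eta$ is the least ordinal with $X_\eta=X$.

A *scheme* is a sequence $(K_\alpha,H_\alpha)_{\alpha<\eta}$, where $1\le\eta<\omega_1$, each $K_\alpha$ is a compact group, and $H_\alpha$ is a proper closed subgroup. An ergodic system $X$ *realizes* the scheme over $Z$ if it is distal of rank $\eta$ over $Z$ and its canonical tower has the form
$$X_{\alpha+1}=X_\alpha\times_{\varphi_\alpha}K_\alpha/H_\alpha ,$$
with each $\varphi_\alpha$ an ergodic $K_\alpha$-valued cocycle. The scheme is *admissible* if $K_\alpha/H_\alpha$ is infinite whenever $\alpha+1<\eta$.

### Previous results

* For $\Gamma=\mathbb Z$, Beleznay and Foreman [BF] showed that every countable rank occurs.
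* For $\Gamma=\mathbb Z$, Glasner and Weiss [GW1] realized every scheme with infinite fibres over every infinite ergodic system, by cocycles that are generic at each stage. They did the same over the one-point system when $K_0$ is monothetic and $H_0$ is trivial. They also noted that finite fibres are an obstruction.
* In [GW2] they deduced that the free group $F_3$ has strongly ergodic distal actions of every countable rank.
* For countable groups with property (T), all ergodic distal extensions are compact. This is due to Chifan and Peterson (unpublished) and to Ibarlucía and Tsankov [IT].

For countable $\Gamma$, Ibarlucía and Tsankov also constructed a universal ergodic distal system $\mathcal D_\alpha(\Gamma)$ of rank at most $\alpha$, in general nonseparable. They proved that all ergodic distal systems are compact if $\mathcal D_2(\Gamma)$ is strongly ergodic. They asked [IT, §1]:

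> If $\mathcal D_2(\Gamma)$ is not strongly ergodic, is $\mathcal D_\alpha(\Gamma)\subsetneq\mathcal D_{\alpha+1}(\Gamma)$ for all $\alpha<\omega_1$?

### New results

**Theorem A.** *Let $Z$ be an ergodic $\Gamma$-system that is not strongly ergodic. A scheme is realized over $Z$ if and only if it is admissible. In that case, at each stage $\varphi_\alpha$ may be any member of a dense $G_\delta$ subset of the closure of the coboundaries, and the resulting system has the same Kronecker factor as $Z$.*

For $\Gamma=\mathbb Z$, Rokhlin's lemma shows that no infinite ergodic system is strongly ergodic, and that its coboundaries are dense among all cocycles. So Theorem A contains the relative theorem of [GW1]. Taking $Z$ to be a rotation gives the absolute one.

**Theorem B.** *For any ergodic $\Gamma$-system $Z$, including the one-point system, the following are equivalent.*

1. *$Z$ has an ergodic distal extension that is not compact.*
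2. *$Z$ has an ergodic distal extension that is not strongly ergodic.*
3. *$Z$ has an ergodic distal extension $W$ of rank $2$ with the following property. Every admissible scheme is realized over $W$ by a system whose canonical tower over $Z$ has $W$ as its second level.*
4. *$Z$ has ergodic distal extensions of every countable rank.*

Thus a single noncompact distal extension allows one to prescribe all fibres from the third level on. Example 6.2 shows that the second level cannot be prescribed in general.

**Corollary C.** *(a) The question of Ibarlucía and Tsankov has a positive answer.*

*(b) $\Gamma$ has property (T) if and only if every composition of two compact extensions of ergodic $\Gamma$-systems is compact.*

**Theorem D.** *Let $\Gamma$ be a countable group that is amenable or free, and let $Z$ be any ergodic system. If $Z$ is infinite, the schemes realized over $Z$ are exactly the admissible ones. If $Z$ is finite, they are exactly the admissible ones for which $Z$ has an ergodic $K_0$-valued cocycle.*

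For one-point $Z$, the last condition says that some homomorphism $\Gamma\to K_0$ has dense image. For free groups, $Z$ may be strongly ergodic.

The last theorem strengthens the conclusion of [GW1] already for $\Gamma=\mathbb Z$.

**Theorem E.** *Let $\Gamma$ be countable and amenable, and let $Z$ be an infinite, strictly ergodic, compact metrizable $\Gamma$-space. Every scheme with all $K_\alpha$ connected is realized over $Z$ by continuous cocycles, in such a way that:*

* *the action on $X=Z\times\prod_{\alpha<\eta}K_\alpha/H_\alpha$ is strictly ergodic;*
* *$X_{\alpha+1}$ is also the largest topologically isometric extension of $X_\alpha$ in $X$;*
* *if $Z$ is equicontinuous, it is both the Kronecker factor and the maximal equicontinuous factor of $X$.*

### Method

Three ingredients have precedents. Category arguments in the closure of the coboundaries are classical [GW3, K]. The repeated joining of almost invariant sets comes from Jones and Schmidt [JS]. Random cocycles and $2$-fold ergodicity are used in [GW1].

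We replace the Rokhlin towers of [GW1] by a relative form of the failure of strong ergodicity. This property is equivalent to the genericity statement we need (Theorem 4.1), and it reproduces itself at each level of the tower (Lemma 3.1(c)).

## 2. Preliminaries

A system is a standard probability space $(X,\mu)$ with a continuous homomorphism $\Gamma\to\operatorname{Aut}(X,\mu)$. Identities involving $\gamma\in\Gamma$ hold almost everywhere for each fixed $\gamma$. We identify factors with invariant $\sigma$-algebras, so $Y\subset X$ means that $Y$ is a factor of $X$. Each compact group $G$ carries a bi-invariant metric $d\le1$.

A *cocycle* is a continuous map $\gamma\mapsto\varphi(\gamma,\cdot)\in L^0(X,G)$ with $\varphi(\gamma\gamma',x)=\varphi(\gamma,\gamma'x)\varphi(\gamma',x)$. The skew product $X\times_\varphi G/H$ has the product measure and the action $\gamma(x,u)=(\gamma x,\varphi(\gamma,x)u)$. The cocycle is *ergodic* if $X_\varphi=X\times_\varphi G$ is ergodic. The *coboundary* of $b:X\to G$ is $\partial b(\gamma,x)=b(\gamma x)b(x)^{-1}$.

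### Structure theory

An extension $X\to Z$ is *compact* if the finitely generated closed invariant $L^\infty(Z)$-submodules span a dense subspace of $L^2(X)$. We use the following standard facts for ergodic systems; see [Z1, Z2], [F, §7] and [G, Chapters 3 and 9].

**(S1)** $X\to Z$ is compact if and only if $X\cong Z\times_\varphi K/H$ over $Z$, for an ergodic cocycle $\varphi$ into a compact group $K$.

**(S2)** For every cocycle $\psi$ of $Y$ into a compact group $L$, there is a measurable $a:Y\to L$ such that $a(\gamma y)^{-1}\psi(\gamma,y)a(y)$ is an ergodic cocycle into a closed subgroup of $L$.

**(S3)** Let $Z\subset Y\subset X$. Then $C(X/Z)\subset Y$ if and only if every invariant function on $X\times_ZX$ is $Y\times_ZY$-measurable. In that case $C(X/Z)=C(Y/Z)$.

**(S4)** Let $Z\subset Y\subset X$. Then $C(X/Z)\subset C(X/Y)$. If $X\to Z$ is compact, so are $X\to Y$ and $Y\to Z$. A composition of distal extensions is distal.

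### Almost invariance

Fix a probability measure $m$ on $\Gamma$ with a continuous positive density relative to left Haar measure. Let $\ell\ge0$ be a bounded, measurable, symmetric, subadditive function on $\Gamma$. Averaging $\ell(\gamma)\le\ell(\gamma\gamma')+\ell(\gamma')$ over $\gamma'$ in a compact neighbourhood of the identity gives
$$\sup_Q\ell\le C_Q\int\ell\,dm\qquad(Q\subset\Gamma\text{ compact}).$$
For a uniformly bounded sequence of such functions, it is therefore equivalent to converge to zero in $m$-mean, pointwise, or uniformly on compact sets.

In particular,
$$D(\varphi,\psi)=\iint d(\varphi(\gamma,x),\psi(\gamma,x))\,d\mu\,dm$$
is a complete metric on the space $\operatorname{Coc}(X,G)$ of cocycles. A sequence converges in it if and only if it converges in measure for each $\gamma$. Let $\overline B(X,G)$ be the closure of the coboundaries.

For a measurable map $c$ from $X$ to a compact metric space, put
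$$\operatorname{def}(c)=\iint d(c(\gamma x),c(x))\,d\mu\,dm .$$
A sequence $(c_n)$ is *almost invariant* if $\operatorname{def}(c_n)\to0$. This too can be checked for each $\gamma$ separately. For $b,c:X\to G$, bi-invariance gives
$$D(\partial(bc),\partial b)=\operatorname{def}(c).\tag{1}$$

The system is *strongly ergodic* if $\operatorname{def}(1_{A_n})\to0$ implies $\mu(A_n)(1-\mu(A_n))\to0$.

**Lemma 2.1.** *Let $\nu$ be a measure of mass at most $1$ on $X\times X$, with marginals absolutely continuous with respect to $\mu$. Suppose that*
$$\int d(c_n(x),c_n(x'))\,d\nu\to0$$
*for every almost invariant sequence of indicator functions. Then the same holds for every almost invariant sequence of maps into a fixed compact metric space.*

*Proof.* Given $\varepsilon>0$, choose $\theta>0$ such that the integral is less than $\varepsilon$ for indicators of defect less than $\theta$. For $f:X\to[0,1]$ we have
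$$|f(x)-f(x')|=\int_0^1|1_{f>t}(x)-1_{f>t}(x')|\,dt .$$
Hence $\operatorname{def}(f)=\int_0^1\operatorname{def}(1_{f>t})\,dt$, and Markov's inequality gives
$$\int|f(x)-f(x')|\,d\nu\le\varepsilon+\operatorname{def}(f)/\theta.$$
For a general target, rescale it to have diameter at most $1$. Then apply this bound to the functions $d(c_n(\cdot),g)$, with $g$ in an arbitrarily fine finite net. ∎

Taking $\nu=\mu\otimes\mu$, we see that on a strongly ergodic system every uniformly bounded almost invariant sequence of functions satisfies
$$\Big\|f_n-\int f_n\,d\mu\Big\|_2\to0.\tag{2}$$

## 3. Asymptotically diffuse extensions

A *partition* is a measurable map $P$ from $X$ to a finite set with the discrete metric. Write $P\vee P'$ for the map $(P,P')$, so that $\operatorname{def}(P\vee P')\le\operatorname{def}(P)+\operatorname{def}(P')$. The *collision probability* of $P$ over a factor $Z$ is
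$$\operatorname{col}_Z(P)=(\mu\times_Z\mu)\{P(x)=P(x')\}=\sum_i\|E(1_{P=i}\mid Z)\|_2^2 .$$
We omit the subscript when $Z$ is a point. Shrinking $Z$ cannot increase $\operatorname{col}_Z(P)$.

**Definition.** The extension $X\to Z$ is *asymptotically diffuse* if there are partitions $P_n$ of $X$ with $\operatorname{def}(P_n)\to0$ and $\operatorname{col}_Z(P_n)\to0$.

**Lemma 3.1.**

*(a) If $Z'\subset Z\subset X\subset X'$ and $X\to Z$ is asymptotically diffuse, then so is $X'\to Z'$.*

*(b) If $X$ is ergodic but not strongly ergodic, and $Z$ is a strongly ergodic factor (for example a point), then $X\to Z$ is asymptotically diffuse.*

*(c) If $\varphi\in\overline B(Z,K)$ and $K/H$ is infinite, then $Z\times_\varphi K/H\to Z$ is asymptotically diffuse.*

*(d) If $\Gamma$ is countable and amenable, every extension $X\to Z$ with nonatomic fibre measures is asymptotically diffuse.*

*Proof.* (a) Lift the partitions.

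(b) Choose almost invariant sets $A_n$ with $\mu(A_n)\to t\in(0,1)$. Every weak limit point of $(1_{A_n})$ is invariant, so $1_{A_n}\to t$ weakly. Thus, for each fixed partition $P$,
$$\operatorname{col}(P\vee1_{A_n})\to q\operatorname{col}(P),\qquad q=t^2+(1-t)^2<1 .$$
By induction on $k$, there is an almost invariant sequence $P_n:X\to\{0,1\}^k$ with $\operatorname{col}(P_n)\to q^k$.

For each $i$, the functions $E(1_{P_n=i}\mid Z)$ form an almost invariant sequence on $Z$. By (2), $\operatorname{col}_Z(P_n)-\operatorname{col}(P_n)\to0$. Now let $k\to\infty$ and diagonalize.

(c) The Haar measure $\nu$ of $K/H$ is nonatomic. Given $\varepsilon>0$, take a partition $R$ of $K/H$ into cells of measure less than $\varepsilon$. Choose $b_n$ with $\partial b_n\to\varphi$, and set
$$P_n(z,u)=R(b_n(z)^{-1}u).$$
Then $\operatorname{col}_Z(P_n)<\varepsilon$. The function $r(k)=\nu\{v:R(kv)\ne R(v)\}$ is continuous on $K$, and $r(e)=0$. Substituting $v=b_n(z)^{-1}u$ gives
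$$\operatorname{def}(P_n)=\iint r\big(b_n(\gamma z)^{-1}\varphi(\gamma,z)b_n(z)\big)\,dz\,dm(\gamma).$$
The argument of $r$ is at distance $d(\varphi(\gamma,z),\partial b_n(\gamma,z))$ from $e$. Hence $\operatorname{def}(P_n)\to0$. Since $\varepsilon$ was arbitrary, (c) follows.

(d) By [OW], off a null set the orbit relation of $X$ is an increasing union of finite Borel equivalence relations. Let $s_n:X\to X$ be a Borel map selecting one point from each class of the $n$th relation.

Since the fibres are nonatomic, $\mu\times_Z\mu$-almost every pair $x,x'$ lies in two different orbits. For such a pair $s_n(x)\ne s_n(x')$. Hence $\operatorname{col}_Z(R_n\circ s_n)<1/n$ for a sufficiently fine partition $R_n$. For each $\gamma$ and almost every $x$, we have $s_n(\gamma x)=s_n(x)$ for all large $n$. So $(R_n\circ s_n)$ is almost invariant. ∎

## 4. Generic cocycles

In this section $X$ is ergodic, $Z$ is a factor, and $\lambda=\mu\times_Z\mu$. Write $w=(x,x')$ for points of $X\times_ZX$.

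Following [GW1], call $\varphi\in\operatorname{Coc}(X,G)$ *$2$-fold ergodic over $Z$* if every invariant function on $X_\varphi\times_ZX_\varphi$ is $X\times_ZX$-measurable. Such a cocycle is ergodic, as one sees by considering functions of the first coordinate.

**Theorem 4.1.** *For any nontrivial compact group $G$, the following are equivalent.*

1. *$X\to Z$ is asymptotically diffuse.*
2. *The cocycles that are $2$-fold ergodic over $Z$ form a dense $G_\delta$ in $\overline B(X,G)$.*
3. *Some cocycle in $\overline B(X,G)$ is $2$-fold ergodic over $Z$.*

We first express $2$-fold ergodicity by countably many open conditions. Let $\pi$ be a nontrivial irreducible unitary representation of $G\times G$ on $V$. Define a unitary representation $U^\varphi$ of $\Gamma$ on $L^2(\lambda;V)$ by
$$(U^\varphi_\gamma f)(\gamma w)=\pi(\varphi(\gamma,x),\varphi(\gamma,x'))f(w),$$
and let $\Pi^\varphi$ be the projection onto its invariant vectors. By Peter–Weyl expansion in the $G\times G$ variable, $\varphi$ is $2$-fold ergodic over $Z$ exactly when $\Pi^\varphi=0$ for all such $\pi$.

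The number $\|\Pi^\varphi f\|$ is the infimum of the norms of finite convex combinations of the vectors $U_\gamma^\varphi f$. It is therefore upper semicontinuous in $\varphi$. So the sets
$$O(\pi,f,\varepsilon)=\{\varphi:\|\Pi^\varphi f\|<\varepsilon\}\tag{3}$$
are open. The $2$-fold ergodic cocycles are the intersection of countably many of them, with $f$ bounded.

For $b:X\to G$, let $M_b$ be multiplication by $\pi(b(x),b(x'))$. Let $E_{\mathcal I}$ be conditional expectation onto the invariant $\sigma$-algebra $\mathcal I$ of $X\times_ZX$. The operator $M_b$ conjugates the representation of the trivial cocycle to $U^{\partial b}$. Hence
$$\|\Pi^{\partial(bc)}f\|=\|E_{\mathcal I}(M_c^{-1}M_b^{-1}f)\|.\tag{4}$$

**Lemma 4.2.** *Let $P$ be a partition of $X$. Let $\xi_i$ be independent $G$-valued random variables with common law $\kappa$, and put $c(x)=\xi_{P(x)}$. For every bounded $u:X\times_ZX\to V$,*
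$$\mathbb E\,\|E_{\mathcal I}(M_c^{-1}u)\|^2\le\|u\|_\infty^2\big(5\operatorname{col}_Z(P)+\|\pi(\kappa\otimes\kappa)\|\big).$$
*Here $\pi(\kappa\otimes\kappa)=\int\pi\,d(\kappa\otimes\kappa)$, which is zero when $\kappa$ is Haar measure.*

*Proof.* Let $\tilde\lambda=\lambda\times_{\mathcal I}\lambda$, a measure on quadruples $(x,x',y,y')$. Then
$$\|E_{\mathcal I}(M_c^{-1}u)\|^2=\int\big\langle\pi(c(x),c(x'))^{-1}u(x,x'),\ \pi(c(y),c(y'))^{-1}u(y,y')\big\rangle\,d\tilde\lambda .$$

If $h$ is a function of one coordinate of $X\times_ZX$, then $E_{\mathcal I}h$ is a limit of convex combinations of its translates. It is thus an invariant function of that same coordinate, and is constant because $X$ is ergodic. Consequently each of the pairs $(x,y)$, $(x,y')$, $(x',y)$, $(x',y')$ has law $\mu\otimes\mu$ under $\tilde\lambda$.

So, outside a set of measure at most
$$\operatorname{col}_Z(P)+4\operatorname{col}(P)\le5\operatorname{col}_Z(P),$$
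the labels $P(x)$ and $P(x')$ differ from each other and from both $P(y)$ and $P(y')$. At such a quadruple, $(c(x),c(x'))$ has law $\kappa\otimes\kappa$ and is independent of $(c(y),c(y'))$. The expected integrand there has modulus at most $\|u\|_\infty^2\|\pi(\kappa\otimes\kappa)\|$. Elsewhere it has modulus at most $\|u\|_\infty^2$. ∎

*Proof of Theorem 4.1.* (1)⇒(2). Fix $\pi$, a bounded $f$, $\varepsilon>0$ and $b:X\to G$. Let $P_n$ witness (1). Apply Lemma 4.2 with $u=M_b^{-1}f$ and $\kappa$ Haar measure. It gives maps $c_n$, constant on the cells of $P_n$, with $\|E_{\mathcal I}(M_{c_n}^{-1}u)\|\to0$.

By (4), $\partial(bc_n)\in O(\pi,f,\varepsilon)$ for large $n$. By equation (1), $D(\partial(bc_n),\partial b)\le\operatorname{def}(P_n)\to0$. Thus each set (3) meets $\overline B(X,G)$ in a dense open subset, and Baire's theorem applies.

(2)⇒(3) is trivial.

(3)⇒(1). Suppose that $X\to Z$ is not asymptotically diffuse. Then
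$$\delta(\theta)=\inf\{\operatorname{col}_Z(P):\operatorname{def}(P)<\theta\}$$
increases to some $\delta>0$ as $\theta\downarrow0$. Choose an almost invariant sequence $P_n$ with $\operatorname{col}_Z(P_n)\to\delta$. Passing to a subsequence, the indicators of $\{P_n(x)=P_n(x')\}$ converge weakly in $L^2(\lambda)$ to a function $h$. It is invariant, $0\le h\le1$, and $\int h\,d\lambda=\delta$.

If $\operatorname{def}(1_A)<\theta$, then $\operatorname{col}_Z(P_n\vee1_A)\ge\delta(\theta)$ for large $n$. In the limit,
$$\int|1_A(x)-1_A(x')|\,h\,d\lambda\le\delta-\delta(\theta).$$
So Lemma 2.1 applies to the invariant measure $\nu=h\lambda$.

Now let $\varphi=\lim\partial b_n$. By equation (1), $\operatorname{def}(b_k^{-1}b_n)\to0$ as $k,n\to\infty$. Put $F_n(w)=b_n(x)b_n(x')^{-1}$. Then
$$d(F_n(w),F_k(w))=d\big((b_k^{-1}b_n)(x),(b_k^{-1}b_n)(x')\big),$$
so $F_n$ converges in $\nu$-measure to some $F$. Passing to the limit in the corresponding identity for $F_n$ and $\partial b_n$ gives
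$$F(\gamma w)=\varphi(\gamma,x)F(w)\varphi(\gamma,x')^{-1}\qquad\nu\text{-a.e.}$$
Hence $h(w)\,d(g^{-1}F(w)g',e)$ is an invariant function on $X_\varphi\times_ZX_\varphi$ that is not a function of $w$ alone. So $\varphi$ is not $2$-fold ergodic over $Z$. ∎

## 5. Building towers

**Lemma 5.1.** *Let $Z$ be ergodic with a factor $Z'$, and let $(K_\alpha,H_\alpha)_{\alpha<\eta}$ be a scheme. Put $X_0=Z$ and $X_{\alpha+1}=X_\alpha\times_{\varphi_\alpha}K_\alpha/H_\alpha$, with inverse limits at limit ordinals. Suppose that each $\varphi_\alpha$ is $2$-fold ergodic over $Z'$ and over every $X_\beta$ with $\beta<\alpha$. Then $X=X_\eta$ realizes the scheme over $Z$, with canonical tower $(X_\alpha)$, and $C(X/Z')=C(Z/Z')$.*

*Proof.* By induction, all the $X_\alpha$ and $\varphi_\alpha$ are ergodic.

Let $(Y,Y^+)$ be either $(Z',X_0)$ or $(X_\beta,X_{\beta+1})$. We claim that whenever $X_\alpha\supset Y^+$, every invariant $L^2$ function on $X_\alpha\times_YX_\alpha$ is $Y^+\times_YY^+$-measurable. This is trivial when $X_\alpha=Y^+$.

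At a successor step, $X_{\alpha+1}$ is a factor of $(X_\alpha)_{\varphi_\alpha}$. So $2$-fold ergodicity over $Y$ makes every invariant function on $X_{\alpha+1}\times_YX_{\alpha+1}$ measurable with respect to $X_\alpha\times_YX_\alpha$.

At a limit step, an invariant function is the $L^2$-limit of its conditional expectations on the earlier relative squares, and these are invariant. This proves the claim.

By (S3), $C(X/Y)=C(Y^+/Y)$. Thus $C(X/Z')=C(Z/Z')$ and $C(X/X_\beta)=X_{\beta+1}$. Every step is nontrivial, so the rank is $\eta$. ∎

**Proposition 5.2.** *Let $Z$ be ergodic and let $Z\to Z'$ be asymptotically diffuse. Every admissible scheme is realized over $Z$ by a system $X$ with $C(X/Z')=C(Z/Z')$. At each stage, $\varphi_\alpha$ may be any member of a dense $G_\delta$ in $\overline B(X_\alpha,K_\alpha)$.*

*Proof.* Let $\alpha<\eta$. Suppose that $\varphi_\beta\in\overline B(X_\beta,K_\beta)$ has been chosen as in Lemma 5.1 for every $\beta<\alpha$. Then $X_\alpha$ is ergodic.

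For $\beta<\alpha$ we have $\beta+1<\eta$, so $K_\beta/H_\beta$ is infinite. By Lemma 3.1(c) and (a), $X_\alpha\to X_\beta$ is asymptotically diffuse. By (a), so is $X_\alpha\to Z'$.

Apply Theorem 4.1 to these countably many factors and intersect. This gives a dense $G_\delta$ of choices of $\varphi_\alpha$ satisfying the hypothesis of Lemma 5.1. ∎

**Lemma 5.3.** *A scheme realized over any ergodic system is admissible.*

*Proof.* Suppose that $\alpha+1<\eta$ and $K_\alpha/H_\alpha$ is finite. Then $L^\infty(X_{\alpha+1})$ is finitely generated over $L^\infty(X_\alpha)$. A finitely generated module over the former algebra is therefore finitely generated over the latter. So $X_{\alpha+2}\to X_\alpha$ is compact, contradicting the maximality of $X_{\alpha+1}$. ∎

*Proof of Theorem A.* Necessity is Lemma 5.3. For sufficiency, apply Lemma 3.1(b) and Proposition 5.2 with $Z'$ a point. ∎

## 6. The dichotomy

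The next proposition is closely related to the result of [IT, §7] for discrete groups quoted in the introduction. We give a direct proof for locally compact groups. Step 2 is an averaging argument of a kind familiar from cocycle rigidity; compare [ITD].

**Proposition 6.1.** *If an ergodic system $Z$ has a noncompact ergodic distal extension, then there are compact extensions $Y^*\to Y\to Z$ with $Y^*$ ergodic but not strongly ergodic.*

*Proof.* **Step 1: reduction to group extensions.** By (S1), the first two levels of the given extension are
$$Y'=Z\times_\sigma K/H,\qquad X'=Y'\times_\psi L/M,$$
with $\sigma$ ergodic. The extension $X'\to Z$ is not compact.

Put $Y=Z\times_\sigma K$ and lift $\psi$ to $Y$. By (S2), some $\varphi(\gamma,y)=a(\gamma y)^{-1}\psi(\gamma,y)a(y)$ is an ergodic cocycle into a closed subgroup $G\le L$. Put $X=Y\times_\varphi G$.

Let $\Gamma$ act trivially on $L$, and write $y'$ for the image of $y$ in $Y'$. Then
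$$(y,g,l)\mapsto(y',a(y)glM)$$
is a factor map $X\times L\to X'$. Being ergodic, the factor $X'$ is independent of the invariant coordinate $l$. Fixing a typical $l$ therefore gives a factor map $X\to X'$ over $Z$. By (S4), $X\to Z$ is not compact.

Assume, for a contradiction, that every ergodic compact extension of $Y$ is strongly ergodic.

**Step 2: small translates of $\varphi$ are equivalent in each representation.** The group $K$ acts on $Y$ by right translations $y\mapsto yk$, which commute with $\Gamma$. Fix an irreducible representation $\rho:G\to U(n)$, and put $\rho_k(\gamma,y)=\rho(\varphi(\gamma,yk))$.

We claim that for all $k$ in a neighbourhood $N$ of $e$, there is a measurable $J:Y\to U(n)$ with
$$J(\gamma y)=\rho_e(\gamma,y)J(y)\rho_k(\gamma,y)^{-1}.\tag{5}$$
It suffices to take any sequence $k_i\to e$, with $k_0=e$, and solve (5) for $k=k_i$ and all large $i$.

Apply (S2) to the $U(n)^{\mathbb N}$-valued cocycle $(\rho_{k_i})_{i\ge0}$, and let $Y^*\to Y$ be the resulting ergodic group extension. Multiplying the transfer function in (S2) by the fibre coordinate gives maps $v_i:Y^*\to U(n)$ with
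$$v_i(\gamma y^*)=\rho_{k_i}(\gamma,y)v_i(y^*).$$

Translation is continuous in measure, so $\rho_{k_i}(\gamma,\cdot)\to\rho_e(\gamma,\cdot)$ for each $\gamma$. Hence $(v_0^{-1}v_i)$ is almost invariant. By our assumption and (2), there are constant matrices $C_i$ with $\|v_0^{-1}v_i-C_i\|_2\to0$. Set
$$J_i=E(v_0C_iv_i^{-1}\mid Y).$$
This matrix function satisfies (5) for $k=k_i$, and $J_i\to\mathrm{Id}$ in $L^2$.

The function $\rho(g)^{-1}J_i(y)J_i(y)^*\rho(g)$ is invariant on $X$, hence constant. Averaging over $g$ and using Schur's lemma shows that this constant is scalar. So $J_iJ_i^*$ is a constant scalar, nonzero for large $i$. Rescaling $J_i$ makes it unitary and proves the claim.

**Step 3: $X\to Z$ is compact.** The pairs $(k,J)$ satisfying (5) form a closed subset of $K\times L^0(Y,U(n))$. Take $N$ open. By the Jankov–von Neumann selection theorem, we may choose solutions $J_k(y)$, for $k\in N$, that are jointly measurable in $(k,y)$.

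Write the points of $X\times_ZX$ as $x=(y,g)$ and $x'=(yk,g')$. Then $x$, $k$ and $g'$ are independent, and $k$ is invariant. By (5), the function
$$\Phi=1_N(k)\,\rho(g)^{-1}J_k(y)\rho(g')$$
is invariant.

Let $X_1=C(X/Z)$, which contains $Y$. Let $\mathcal F$ be the $\sigma$-algebra generated by $k$, $g'$ and the image of $x$ in $X_1$. Both $y$ and $x'$ are $\mathcal F$-measurable, so $\Phi$ is $\mathcal F$-measurable by (S3). Since $J_k(y)\rho(g')$ is invertible and $\mathcal F$-measurable on $\{k\in N\}$, the function $1_N(k)\rho(g)^{-1}$ is $\mathcal F$-measurable too.

Integrate out $k$ and $g'$. As $N$ has positive measure, $\rho(g)^{-1}$ is $X_1$-measurable. This holds for every $\rho$, so $X_1=X$. This contradicts Step 1. ∎

*Proof of Theorem B.* (1)⇒(2) follows from Proposition 6.1.

(2)⇒(1). Let $Y$ be as in (2). By Theorem A, $Y$ has an ergodic distal extension of rank $2$. By (S4), this system is distal and not compact over $Z$.

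(1)⇒(3). We first find an ergodic extension $W$ of $Z$ such that, with $W_1=C(W/Z)$,
$$W\to W_1\text{ is compact and asymptotically diffuse.}\tag{6}$$

*Case 1: every ergodic compact extension of $Z$ is strongly ergodic.* Take $W=Y^*$ from Proposition 6.1. Then $W_1\supset Y$, so $W\to W_1$ is compact. It is asymptotically diffuse by Lemma 3.1(b).

*Case 2: some ergodic compact extension $Y$ of $Z$ is not strongly ergodic.* We may arrange that $Y\to Z$ is asymptotically diffuse. If $Z$ is strongly ergodic, this already holds by Lemma 3.1(b). Otherwise, Theorem A gives an ergodic $\sigma\in\overline B(Z,\mathbb T)$. We then replace $Y$ by $Z\times_\sigma\mathbb T$ and use Lemma 3.1(c).

Now Theorem 4.1 gives $\varphi\in\overline B(Y,\mathbb T)$ that is $2$-fold ergodic over $Z$. Put $W=Y\times_\varphi\mathbb T$. Then $W_1=Y$ by (S3), and (6) holds by Lemma 3.1(c).

In both cases (6) implies $W\ne W_1$, so $W$ has rank $2$ over $Z$. By Proposition 5.2, any admissible scheme is realized over $W$ by a system $X$ with
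$$C(X/W_1)=C(W/W_1)=W.$$
By (S4), $C(X/Z)\subset W$, and hence $C(X/Z)=W_1$. So the canonical tower of $X$ over $Z$ begins with $Z,W_1,W$.

(3)⇒(4). The levels of $W$ have ranks $0$, $1$ and $2$. A scheme of length $\eta$ gives rank $2+\eta$, and every countable ordinal greater than $2$ has this form.

(4)⇒(1) is trivial. ∎

*Proof of Corollary C.* (a) We use the fact, proved in [IT], that a factor of an ergodic distal system is distal of no larger rank.

Suppose $\mathcal D_2(\Gamma)$ is not strongly ergodic. A nontrivial almost invariant sequence of sets generates a separable factor, which is distal and not strongly ergodic. By Theorem B with $Z$ a point, for each $\alpha<\omega_1$ there is an ergodic distal system of rank $\alpha+1$. It is a factor of $\mathcal D_{\alpha+1}(\Gamma)$ but not of $\mathcal D_\alpha(\Gamma)$.

(b) By the theorem of Connes–Weiss and Schmidt [BHV, §6.3], $\Gamma$ has property (T) if and only if all its ergodic systems are strongly ergodic. If they are, condition (2) of Theorem B fails for every $Z$, and so does condition (1). If they are not, Theorem A gives an extension of rank $2$. ∎

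**Example 6.2.** There is a countable group with ergodic distal systems of every countable rank, none of which has $K_1=SO(3)$ in its scheme. Moreover, all its ergodic compact systems are strongly ergodic.

Let $\Lambda=SL_3(\mathbb Z)$. It has property (T) and is dense in $K=SL_3(\mathbb Z_2)$, where $\mathbb Z_2$ denotes the $2$-adic integers. Let $A=C(K,\mathbb Z/2\mathbb Z)$, with $K$ acting by left translation, and put $\Gamma=A\rtimes\Lambda$. The action
$$(a,s)(k,t)=(sk,\,t+a(sk))$$
on $K\times\mathbb Z/2\mathbb Z$ is ergodic and distal. It is not compact, because the orbit of $(-1)^t$ contains all the functions $(-1)^{a(k)+t}$ and so is not precompact in $L^2$. By Theorem B, every countable rank occurs.

We claim that $A$ acts trivially in every finite-dimensional unitary representation of $\Gamma$. A character $\chi$ of $A$ occurring there is fixed by a finite-index subgroup of $\Lambda$. Since elements of $A$ have open stabilizers, $\chi$ is fixed by an open subgroup of $K$. Let $V$ be a principal congruence subgroup inside that subgroup, and let $V'$ be the next one. Then $1_{Vk}$ is a sum of an even number of $V$-translates of $1_{V'k}$, so $\chi(1_{Vk})=1$. These indicators generate $A$, which proves the claim. Thus ergodic compact $\Gamma$-systems are $\Lambda$-systems, and they are strongly ergodic.

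Suppose that a canonical tower over a point had $X_2=X_1\times_\varphi SO(3)/H$, with $\varphi$ ergodic and $H$ proper. As $A$ acts trivially on $X_1$, the map $a\mapsto\varphi(a,x)$ is a homomorphism for almost every $x$. Its image has exponent at most $2$, so it is a finite subgroup of $SO(3)$.

Since $A$ is normal in $\Gamma$, the subgroup $g^{-1}\varphi(A,x)g$ is an invariant function of $(x,g)\in X_1\times_\varphi SO(3)$. It is therefore constant, hence normal in $SO(3)$, hence trivial. So $X_2$ is an ergodic distal $\Lambda$-system, and it is compact by Corollary C(b). This contradicts $X_2\neq X_1$.

## 7. Amenable groups and free groups

For free groups we can dispense with almost invariant sets by working in the full space of cocycles.

**Proposition 7.1.** *Let $\Gamma$ be free on a countable set $S$. Let $X$ be ergodic, and let $X\to Z$ have nonatomic fibre measures. Then the cocycles that are $2$-fold ergodic over $Z$ form a dense $G_\delta$ in $\operatorname{Coc}(X,G)$.*

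*Proof.* Regard $(s,x)\in S\times X$ as an edge from $x$ to $sx$, and give the edge space the product of counting measure and $\mu$. A cocycle is the same as an arbitrary measurable labelling of the edges by $G$. Almost every orbit is infinite.

We first construct Borel forests $\emptyset=T_0\subset T_1\subset\cdots$ of edges such that the component $T_n(x)$ of almost every $x$ is finite and has at least $2^n$ vertices. Given $T_n$, take a maximal Borel matching in the graph of adjacent $T_n$-components [KM, §7]. Add one edge for each matched pair. Also add one edge from each unmatched component to an adjacent component, which is necessarily matched.

Each new component is a tree containing exactly one matched pair. Since a finite subset of it is selected measurably, invariance of $\mu$ makes it almost surely finite. This defines $T_{n+1}$.

The edge measure of $T_n$ is $\int(1-|T_n(x)|^{-1})\,d\mu$. So $T_r\setminus T_n$ has measure at most $2^{-n}$ for $r>n$.

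Fix a cocycle $\varphi_0$ and a set (3). Write $\pi=\pi_1\otimes\pi_2$. By symmetry we may assume that $\pi_1$ is nontrivial. It suffices to show that, for each $n$, we can move $\varphi_0$ into (3) by changing it only on some $T_r\setminus T_n$.

For $y\in T_r(x)$, let $\gamma_{yx}\in\Gamma$ be the word read along the forest path from $x$ to $y$. Put
$$Qf(w)=\frac1{|T_r(x)|}\sum_{y\in T_r(x)}\pi\big(\varphi(\gamma_{yx},x),\varphi(\gamma_{yx},x')\big)^{-1}f(\gamma_{yx}w).$$
The sets $\{\gamma_{yx}w:y\in T_r(x)\}$ are the classes of a finite $\lambda$-preserving equivalence relation. The operator $Q$ is the orthogonal projection onto the functions that are equivariant along these classes. Its range contains all $U^\varphi$-invariant vectors, so
$$\|\Pi^\varphi f\|^2\le\langle Qf,f\rangle.$$

Take refining finite partitions $R_j$ of $T_r\setminus T_n$ that together separate points. Give the cells of $R_j$ independent Haar-distributed labels, and keep $\varphi=\varphi_0$ on all other edges.

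For $\lambda$-almost every $w$, the points $x$ and $x'$ lie in different orbits. Fix such a $w$. For large $j$, the finitely many edges of $T_r\setminus T_n$ occurring in the formula for $Qf(w)$ lie in distinct cells.

Suppose $y\notin T_n(x)$. The path from $x$ to $y$ crosses some edge of $T_r\setminus T_n$ exactly once, and the path from $x'$ with the same word does not use that edge. Conditionally on all other labels, $\varphi(\gamma_{yx},x)$ is Haar distributed and $\varphi(\gamma_{yx},x')$ is fixed. The corresponding term therefore has expectation zero. By Fatou's lemma for bounded integrands,
$$\limsup_{j\to\infty}\mathbb E\langle Qf,f\rangle\le\|f\|_\infty^2\int\frac{|T_n(x)|}{|T_r(x)|}\,d\mu .$$
The right side tends to $0$ as $r\to\infty$. So for suitable $r$ and $j$, some choice of labels lies in (3). ∎

*Proof of Theorem D.* Necessity follows from Lemma 5.3 and the definition of realization.

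For sufficiency, we claim the following. If $Y$ is ergodic and $Y\to Z'$ has nonatomic fibres, then every admissible scheme is realized over $Y$ by some $X$ with $C(X/Z')=C(Y/Z')$.

For amenable groups this is Lemma 3.1(d) together with Proposition 5.2. For free groups, choose the cocycles of Lemma 5.1 successively by Proposition 7.1. This is possible because, for $\beta<\alpha<\eta$, both $X_\alpha\to X_\beta$ and $X_\alpha\to Z'$ have nonatomic fibres.

If $Z$ is infinite, apply the claim with $Y=Z$ and $Z'$ a point. If $Z$ is finite, put $Y=Z\times_{\varphi_0}K_0/H_0$ with $\varphi_0$ ergodic. When $\eta=1$ we are done. Otherwise $K_0/H_0$ is infinite, and we apply the claim to $Y\to Z$ and the remaining terms of the scheme. ∎

## 8. Continuous realizations

In this section $\Gamma$ is countable and amenable. For a compact metrizable $\Gamma$-space $X$, let $\overline B_c(X,G)$ be the closure of $\{\partial b:b\in C(X,G)\}$ in $C(X,G)^\Gamma$. This is a completely metrizable space of continuous cocycles.

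**Proposition 8.1.** *Let $\mu$ be an ergodic invariant measure on $X$, let $X\to Z$ have nonatomic fibre measures, and let $G$ be compact and connected. Then the cocycles that are $2$-fold ergodic over $Z$ form a dense $G_\delta$ in $\overline B_c(X,G)$.*

*Proof.* The sets (3) remain open in this finer topology. Fix one of them and a continuous $b$, and put $u=M_b^{-1}f$.

The arc component of $e$ is dense in $G$ [HM, Chapter 9]. Approximating Haar measure, choose a finitely supported probability $\kappa$ on this component with
$$\|u\|_\infty^2\,\|\pi(\kappa\otimes\kappa)\|<\varepsilon^2/4.$$
Choose a continuous path $p:[0,1]\to G$ passing through the support of $\kappa$. By Lemmas 3.1(d) and 4.2, there is an almost invariant sequence $t_n:X\to[0,1]$ with
$$\|E_{\mathcal I}(M_{p\circ t_n}^{-1}u)\|<\varepsilon/2\quad\text{for large }n .$$

Choose continuous $t_n':X\to[0,1]$ with $\|t_n'-t_n\|_1\to0$. For a fixed nonempty finite set $F\subset\Gamma$, put
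$$s_n(x)=\frac1{|F|}\sum_{\gamma\in F}t_n'(\gamma x),\qquad c_n=p\circ s_n .$$
Almost invariance gives $\|s_n-t_n\|_1\to0$. By (4) and the uniform continuity of $p$, the continuous cocycle $\partial(bc_n)$ lies in $O(\pi,f,\varepsilon)$ for large $n$.

On the other hand, for every $n$ and $\gamma$,
$$\sup_x|s_n(\gamma x)-s_n(x)|\le\frac{|F\gamma\,\triangle\,F|}{|F|},$$
and $d(\partial(bc_n)(\gamma,x),\partial b(\gamma,x))=d(c_n(\gamma x),c_n(x))$. The path $p$ was chosen before $F$. So a sufficiently invariant Følner set $F$ puts every $\partial(bc_n)$ in any prescribed neighbourhood of $\partial b$. This proves density, and Baire's theorem applies. ∎

*Proof of Theorem E.* The invariant measure of $Z$ is nonatomic and has full support. Each $K_\alpha/H_\alpha$ is connected and nontrivial, hence infinite. We may therefore choose the cocycles of Lemma 5.1 successively by Proposition 8.1, with $Z'$ a point. This realizes the scheme by continuous cocycles, and $X$ has the same Kronecker factor as $Z$.

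Unique ergodicity follows inductively by Furstenberg's classical argument. Suppose $X_\alpha$ is uniquely ergodic. The right translates of any invariant measure on $X_\alpha\times K_\alpha$ average to the product measure. The product measure is ergodic, so almost every translate equals it, and hence so does the original measure. Invariant measures on $X_{\alpha+1}$ lift to $X_\alpha\times K_\alpha$ using Haar measure on $H_\alpha$, so $X_{\alpha+1}$ is uniquely ergodic. Inverse limits preserve unique ergodicity.

The invariant measure on $X$ has full support. By amenability, every nonempty closed invariant set carries an invariant measure, so $X$ is minimal.

Each $X_{\alpha+1}\to X_\alpha$ is topologically isometric. Let $Y\to X_\alpha$ be any topologically isometric extension inside $X$. An isometric extension of minimal systems is a compact extension for any ergodic invariant measure. So every $f\in C(Y)$ is measurable with respect to $C(X/X_\alpha)=X_{\alpha+1}$.

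The function $E(f\mid X_{\alpha+1})$ is obtained by integrating out the remaining coordinates, and is therefore continuous. It equals $f$ almost everywhere, hence everywhere by full support. Thus $Y$ is a topological factor of $X_{\alpha+1}$. The same argument over the one-point system proves the last assertion. ∎
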